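# Short curves on a Teichmüller geodesic: a length–area proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rafi's theorem estimates the least length of a curve along a Teichmüller geodesic by the twisting of the two foliations about the curve and their intersections with arcs in its complement. We give a short proof based on one explicit conformal metric. The statement as printed ignores the transverse measures, and we show that one of its inequalities is false. We prove the theorem, with the same hypotheses and the same two-sided conclusion, once intersections are weighted by the measures and the two sides of the curve are treated separately. The valid inequalities of the printed statement follow.

## 1. Introduction

Let $S$ be an oriented surface of finite type with $\chi(S)<0$. Punctures are allowed. As in [R1], $f\prec f'$ means $f\le Cf'+C$ with $C$ depending only on $S$, and $f\asymp f'$ means $f\prec f'\prec f$.

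Let $\mathcal G=(X_t)_{t\in\mathbb R}$ be a Teichmüller geodesic, with quadratic differentials $q_t$. Let $\mu^+,\mu^-$ be the horizontal and vertical measured foliations of $q_0$. Let $\alpha$ be an essential, nonperipheral simple closed curve. Write $l_t(\alpha)$ for its hyperbolic length on $X_t$, and put $l_{\mathcal G}(\alpha)=\inf_t l_t(\alpha)$.

As in [R1, Theorem 6.1], assume that $\alpha$ is *balanced* at some time, meaning that its horizontal and vertical lengths agree. Shift time and rescale the differentials so that
$$i(\alpha,\mu^+)=i(\alpha,\mu^-)=1. \tag{1}$$

For a closed curve $\omega$, or an essential arc $\omega$ in $S$ cut along $\alpha$, put
$$N(\omega)=\max\{i(\omega,\mu^+),\,i(\omega,\mu^-)\}.$$
Arcs are simple, and their endpoints may slide along $\alpha$. An arc with $N(\omega)\le K$ is our version of a *common $K$-quasi-parallel*. Number the sides of $\alpha$ by $j=1,2$, and set
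$$k_j=\inf\{K\ge1:\text{ some common $K$-quasi-parallel has an endpoint on side } j\}.$$

Let $T$ be the relative twisting about $\alpha$. This is the least intersection number, in the annular cover of $\alpha$, of a regular leaf of $\mu^+$ and a regular leaf of $\mu^-$ that both join the two ends. Define
$$K_\alpha=\max\{T,\ \log k_1,\ \log k_2\}.$$

**Theorem 1.** *For every such $\mathcal G$ and $\alpha$,*
$$\frac1{l_{\mathcal G}(\alpha)}\asymp\frac1{l_0(\alpha)}\asymp K_\alpha .$$

So $\alpha$ becomes short exactly when the twisting is large, or some side of $\alpha$ has no common quasi-parallel with bounded constant.

### Relation to the printed statement

Theorem 6.1 of [R1], the quantitative form of its Theorem 1.1, is this formula with a different definition of $K_\alpha$. There the restriction of $\mu^\pm$ to a component $Y$ of $S\setminus\alpha$ is an unweighted system $\mu_Y^\pm$. Its intersection number with $\omega$ is the *minimum* of $i(\omega,\eta)$ over $\eta\in\mu_Y^\pm$. No side is prescribed for $\omega$, which matters only when $\alpha$ is nonseparating.

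Define $K_\alpha^{\min}$ and $K_\alpha^{\max}$ like $K_\alpha$, but replace $i(\omega,\mu^\pm)$ by the minimum, respectively the maximum, of $i(\omega,\eta)$ over the arcs $\eta\in\mu_Y^\pm$. These numbers do not depend on the measures. The constant printed in [R1] is $\prec K_\alpha^{\min}$.

**Corollary 2.** *We always have $K_\alpha^{\min}\prec 1/l_0(\alpha)\asymp1/l_{\mathcal G}(\alpha)$. If $\alpha$ crosses every component of both measured laminations $\mu^\pm$, then also $1/l_{\mathcal G}(\alpha)\prec K_\alpha^{\max}$.*

This gives all of the printed theorem except its upper bound for $1/l_{\mathcal G}(\alpha)$. That bound is false, and both changes to the definition are necessary.

**Proposition 3.**

1. *In genus two, no function of $\alpha$ and the unmeasured foliations is $\asymp 1/l_{\mathcal G}(\alpha)$. In particular, Theorem 6.1 and Corollary 1.2 of [R1] fail as printed.*
2. *Neither $1/l_{\mathcal G}(\alpha)\prec K_\alpha^{\min}$ nor $K_\alpha^{\max}\prec1/l_{\mathcal G}(\alpha)$ holds in general, even for minimal filling foliations.*
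3. *Theorem 1 fails for nonseparating curves if the side of the arc is not prescribed.*

### Earlier proofs, and what is new

The form of the estimate is due to Rafi. His argument [R1] uses four tools:

- Minsky's theorem that an annulus of large modulus contains a flat or expanding annulus of comparable modulus [Mi, §4];
- flat geodesic representatives of subsurfaces, which may degenerate;
- a collar lemma, proved by growing neighbourhoods of a curve and inducting over their changes of topology;
- decompositions of subsurfaces into strips.

The best later estimates that I know are those of Choi–Rafi–Series [CRS, Theorem B] and Rafi [R3, §3]. They express the length of a short curve through the flat sizes of the adjacent thick pieces. They build on the tools above and on the thick–thin decomposition [R2]. Those flat estimates do see the measures, and Proposition 3 does not contradict them. I know of no published correction of the combinatorial statement.

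The proof below uses none of these four tools, and no thick–thin decomposition. It rests on two observations.

1. Divide the flat metric by the distance to a finite set containing all the singularities, with cutoffs. This one test metric gives both the collar lemma and the upper bound that previously required Minsky's theorem. Each takes a paragraph.
2. Compressing the Jenkins–Strebel cylinder of $\alpha$ produces a transversal of the right extremal length.

Weights of this kind are classical in the length–area method [Ah], and are used on individual annuli in [Mi] and [BE]. The saving comes from using one on the whole surface, so that no annulus has to be found.

The proof of Theorem 1 occupies Sections 3–5. Section 6 proves Proposition 3.

## 2. Classical facts

For a closed curve $\gamma$ on a Riemann surface $X$,
$$\operatorname{Ext}_X(\gamma)=\sup_\rho \frac{\ell_\rho(\gamma)^2}{\operatorname{Area}(\rho)}.$$
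Here $\rho$ ranges over Borel conformal metrics, and $\ell_\rho$ is the infimum of length in the free homotopy class. A $K$-quasiconformal map changes extremal length by a factor of at most $K$. An embedded annulus of modulus $m$ with core $\gamma$ gives $m\le1/\operatorname{Ext}_X(\gamma)$. See [Ah].

We also use the following facts.

**(A) Maskit's inequality [Ma].** A simple closed geodesic of hyperbolic length $l$ satisfies $l/\pi\le\operatorname{Ext}\le (l/2)e^{l/2}$. Hence
$$\frac2l-1\le\frac1{\operatorname{Ext}}\le\frac\pi l .$$

**(B) Bers' theorem [Be].** Every $X$ has a pants decomposition with hyperbolic lengths bounded in terms of $S$. By (A), its curves have extremal length at most a constant $E=E(S)$.

**(C) Jenkins–Strebel differentials [St].** Every $X$ carries a quadratic differential whose regular horizontal leaves form one cylinder with core $\alpha$. For any such differential, the cylinder has modulus $1/\operatorname{Ext}_X(\alpha)$.

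**(D) Flat length [St; CRS, §2].** Write $\ell_t$ for the infimum of $q_t$-length in a free homotopy class. Then $\ell_t(\gamma)$ lies between the maximum and the sum of
$$e^{t}\,i(\gamma,\mu^+)\quad\text{and}\quad e^{-t}\,i(\gamma,\mu^-).$$
A closed geodesic that avoids the singularities is length minimizing, and these two numbers are its vertical and horizontal lengths. Such geodesics homotopic to $\alpha$, if any exist, fill a single open Euclidean cylinder $F$.

**(E) Leaves and dual trees [Le; Ka, Chapter 11].** Fix a hyperbolic metric on $S$. In the universal cover $\mathbb H^2$, regular leaves straighten to geodesics, which turns each foliation $\mu=\mu^\pm$ into a measured lamination. A horizontal and a vertical regular leaf meet at most once, and they meet exactly when their geodesics cross.

The leaf space of the lifted foliation is an $\mathbb R$-tree. A deck transformation $\gamma$ acts on it with translation length $i(\gamma,\mu)$. If two deck transformations have positive translation lengths, the distance between their axes in the tree is $\mu(A\,|\,A')$. This denotes the measure of the leaves separating their axes $A,A'$ in $\mathbb H^2$.

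In this notation, if a lift of an arc $\omega$ joins lifts $A,A'$ of $\alpha$, then $i(\omega,\mu)=\mu(A\,|\,A')$. No leaf shares an ideal endpoint with a lift of $\alpha$, since leaves of a measured lamination do not spiral.

## 3. Three estimates on one surface

Fix $X$ and a nonzero quadratic differential $q$ on it, with at most simple poles at the punctures. Distances and lengths are flat unless stated otherwise, and $\ell(\gamma)$ is the infimum over the homotopy class. Let $m$ be the modulus of $F$, with $m=0$ if $F$ is empty.

Let $\Sigma$ be the set of zeros and punctures, and suppose there are $n$ punctures. At a point where $q$ has order $k$, the cone angle is $(k+2)\pi$. The orders sum to $2|\chi(S)|-2n$. We have $k+2\le3k$ at a zero and $k+2\le3k+4$ at a puncture. So, for any point $p\in X$, the cone angles at the points of $\Sigma\cup\{p\}$ sum to at most
$$\Theta=8\pi|\chi(S)|.$$

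**The test metric.** Let $r(x)$ be the distance from $x$ to $\Sigma\cup\{p\}$. For $a,R>0$, multiply the flat length element by
$$\rho_{a,R}=\begin{cases}1/(a+r)&\text{if } r\le R,\\ 0&\text{if } r>R.\end{cases}$$
Every point is joined to a nearest point of $\Sigma\cup\{p\}$ by a straight segment. Polar coordinates about these centres therefore cover the surface, and
$$\operatorname{Area}(\rho_{a,R})\le\Theta\int_0^R\frac{r\,dr}{(a+r)^2}\le\Theta\log\Big(1+\frac Ra\Big). \tag{2}$$

The first lemma, together with (A), implies the collar lemma [R1, Theorem 1.3].

**Lemma 4.** *If $i(\alpha,\beta)>0$, then $\ell(\beta)\le4\,e^{\Theta\operatorname{Ext}_X(\beta)}\,\ell(\alpha)$.*

*Proof.* Take any representative of $\alpha$. Let $a$ be its length and let $p$ be a point on it. Put $b=\ell(\beta)$, and use the metric $\rho_{a,a+b}$.

Every representative of $\beta$ meets the chosen curve, so it has a point where $r\le a$. After travelling a further distance $u\le b$ along it, we have $r\le a+u$. Its length in the test metric is therefore at least
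$$\lambda=\int_0^b\frac{du}{2a+u}=\log\Big(1+\frac b{2a}\Big).$$
By (2), the area is at most $\Theta(\lambda+\log2)$. Hence
$$\Theta\operatorname{Ext}_X(\beta)\ge\frac{\lambda^2}{\lambda+\log2}\ge\lambda-\log2\ge\log\frac b{4a}.$$
Now let $a\to\ell(\alpha)$. ∎

**Lemma 5.** *If $\beta$ is a closed curve, not necessarily simple, with $i(\alpha,\beta)>0$, then*
$$\frac1{\operatorname{Ext}_X(\alpha)}\le9m+9\Theta\log\Big(3+2\frac{\ell(\beta)}{\ell(\alpha)}\Big).$$

*Proof.* Put $a=\ell(\alpha)$ and $b=a+\ell(\beta)$. Choose $p$ on a representative of $\beta$ of length at most $b$. Use the metric
$$\rho=\max\{\rho_{a,2b},\ \mathbf 1_F/a\}.$$
Its area is at most $m+\Theta\log(1+2b/a)$. It suffices to show that every representative $\gamma$ of $\alpha$ has $\rho$-length at least $1/3$. Let $L\ge a$ be the flat length of $\gamma$. If $\gamma\subset F$, its $\rho$-length is at least $1$.

Otherwise take $x\in\gamma\setminus F$. We claim that $d(x,\Sigma)\le L$. If not, the shortest loop at $x$ homotopic to $\gamma$ cannot reach $\Sigma$, so it is straight. Its slope is constant, so it returns to $x$ in its initial direction or in the opposite one. In the second case it would retrace itself and turn back at its midpoint, which is impossible. So it closes up smoothly and $x\in F$, a contradiction.

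Thus $\gamma$ comes within $L$ of $\Sigma$. It also comes within $b$ of $p$, because it meets $\beta$. Put $u=\min\{L,b\}\ge a$. Then $\gamma$ has a point where $r\le u$, and hence a subarc of length $u$ on which $r\le2u\le2b$. On that subarc $\rho\ge1/(a+2u)\ge1/(3u)$. ∎

**Lemma 6.** *There is a simple closed curve $\beta$ with $i(\alpha,\beta)>0$ and*
$$\operatorname{Ext}_X(\beta)\le E+\frac{E^2}{\operatorname{Ext}_X(\alpha)}.$$

*Proof.* Compress the height of the cylinder in (C) by the factor $K=1+E/\operatorname{Ext}_X(\alpha)$, keeping the boundary identifications. This is a $K$-quasiconformal map to a surface $X'$ with
$$\operatorname{Ext}_{X'}(\alpha)=K\operatorname{Ext}_X(\alpha)>E.$$
So $\alpha$ is not in the pants decomposition of $X'$ given by (B), and it must cross a curve $\beta$ of that decomposition. Then $\operatorname{Ext}_X(\beta)\le KE$. ∎

## 4. Twisting and arcs

Return to $\mathcal G$, normalized by (1). Let $A\subset\mathbb H^2$ be a geodesic lift of $\alpha$, and let $g$ generate its stabilizer. Let $H_1,H_2$ be the half-planes on the two sides of $A$, closed in $\mathbb H^2\cup\partial\mathbb H^2$.

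We use the usual coordinates for twisting (compare [MM, §2.4]). Identify the open ideal arc of each $H_j$ with $\mathbb R$ so that $g$ acts by adding $1$. A geodesic $c$ crossing $A$ is then a pair $(x,y)$ of endpoints. Put $\sigma(c)=y-x$.

The translate $g^nc$ crosses $c'=(x',y')$ exactly when $n$ lies strictly between $x'-x$ and $y'-y$. These integers $n$ are consecutive, and their number $\langle c,c'\rangle$ satisfies
$$\Big|\,\langle c,c'\rangle-|\sigma(c)-\sigma(c')|\,\Big|\le1. \tag{3}$$
The number $\langle c,c'\rangle$ is the intersection number in the annular cover. Fix regular leaves $h$ of $\mu^+$ and $v$ of $\mu^-$ that cross $A$ and have $\langle h,v\rangle=T$.

Let $m_t$ be the modulus of $F$ at time $t$. The next comparison is known up to constants [R1, §6; CRS, §5]. We give a direct proof.

**Lemma 7.** *We have $m_t\le m_0$ for all $t$, and $2m_0-1\le T\le2m_0+4$.*

*Proof.* The first two inequalities are trivial if $F$ is empty, so for these assume it is not. The area of $F$ is constant and its squared circumference is $e^{2t}+e^{-2t}$. Hence $m_t\le m_0$.

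At time $0$, the $g$-invariant lift of $F$ is, in suitable horizontal and vertical coordinates, the strip
$$\tilde F=\{|x-y|<m_0\},$$
with $g$ acting as translation by $(1,1)$. The leaves $h$ and $v$ cross it along segments $y=y_0$ and $x=x_0$. So $g^nh$ meets $v$ whenever $|x_0-y_0-n|<m_0$. This gives $T\ge2m_0-1$.

For the last inequality we may assume $T\ge5$. Put $n=\lfloor(T-1)/2\rfloor\ge2$. After replacing $h$ by a translate, $g^ih$ meets $g^jv$ for all $0\le i,j\le n$. The four outermost leaves bound a disc with four right angles. By Gauss–Bonnet this disc contains no zero, so it is a Euclidean rectangle. The other leaves cut it into an $n\times n$ grid.

The isometry $g$ takes the grid vertex $(i,j)$ to $(i+1,j+1)$. It therefore acts as a translation on the block $Q$ spanned by the vertices with $0\le i,j\le n-1$. For $z$ in the interior of $Q$, the segment $[z,gz]$ projects to a smooth closed geodesic homotopic to $\alpha$. So the interior of $Q$ lies in $\tilde F$, and the translation is by $(1,1)$. Thus $Q$ is a square of side $n-1$, which forces $n-1\le m_0$. Hence $T\le2n+2\le2m_0+4$. ∎

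**Lemma 8.** *For $j=1,2$, let $\omega_j$ be an essential arc with an endpoint on side $j$ of $\alpha$. There is a closed curve $\beta$, not necessarily simple, with $i(\alpha,\beta)>0$ and*
$$N(\beta)\le2N(\omega_1)+2N(\omega_2)+2T+10.$$

*Proof.* Choose the origins of the ideal coordinates so that $h=(0,0)$. Lift $\omega_j$ to an arc from $A$ to another lift $A_j\subset H_j$ of $\alpha$. Translate this arc by a power of $g$ so that $A_j$ has an endpoint with coordinate in $[0,1]$. Let $c$ be the geodesic joining these endpoints of $A_1$ and $A_2$, so that $|\sigma(c)|\le1$. Let $g_j$ generate the stabilizer of $A_j$, and let $\beta$ be the class of $g_1g_2$.

*The curve $\beta$ crosses $\alpha$.* The half-planes $H_2$ and $g_1H_2$ both miss $A_1$, and they are bounded by distinct lifts of $\alpha$. So they are disjoint or nested. Nesting would put a fixed point of $g_1$ in $H_2$, so they are disjoint. Likewise $H_1$ and $g_2H_1$ are disjoint. Hence $g_1g_2$ maps $H_1$ into $H_1\setminus H_2$. It is therefore hyperbolic, and its axis crosses $A$.

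*The estimate.* Let $\mu$ be $\mu^+$ or $\mu^-$. By (3), $|\sigma(v)|\le T+1$. Leaves of one lamination do not cross, so (3) gives $|\sigma(\lambda)|\le T+2$ for every leaf $\lambda$ of $\mu$ that crosses $A$. Applying (3) once more gives $\langle\lambda,c\rangle\le T+4$. By (1), the leaves crossing $A$ have total measure $1$ modulo $g$. So the leaves crossing both $A$ and $c$ have measure at most $T+4$.

A leaf separating $A_1$ from $A_2$ crosses $c$. If it does not cross $A$, it separates $A$ from $A_1$ or from $A_2$. Therefore
$$D:=\mu(A_1\,|\,A_2)\le i(\omega_1,\mu)+i(\omega_2,\mu)+T+4.$$

In the dual tree, $g_1$ and $g_2$ translate by $1$ along axes at distance $D$. Take a point $z$ on the first axis nearest to the second. Then
$$i(\beta,\mu)\le d(z,g_1g_2z)\le d(z,g_1z)+d(z,g_2z)\le1+(1+2D).$$
This is the required bound. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Put $M_t=1/\operatorname{Ext}_{X_t}(\alpha)$. By (A), $M_t\asymp1/l_t(\alpha)$. It suffices to prove that $K_\alpha\prec M_0$, and that $M_t\prec K_\alpha$ for all $t$.

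**The bound $K_\alpha\prec M_0$.** Lemma 7 gives $T\le2m_0+4\le2M_0+4$.

Take the simple curve $\beta$ given by Lemma 6 on $X_0$. By (D), $\ell_0(\alpha)\le2$, so Lemma 4 gives
$$N(\beta)\le\ell_0(\beta)\le8\exp\big(\Theta E+\Theta E^2M_0\big).$$
Realize $\alpha$ and $\beta$ as hyperbolic geodesics, and cut $\beta$ along $\alpha$. Each side of $\alpha$ carries an endpoint of one of the resulting essential arcs $\omega$. The transverse measure of such an arc is at most that of $\beta$, so $N(\omega)\le N(\beta)$. Hence
$$\log k_j\le\log8+\Theta E+\Theta E^2M_0\qquad(j=1,2).$$

**The bound $M_t\prec K_\alpha$.** Choose an arc $\omega_j$ on each side with $N(\omega_j)\le2k_j$. Lemma 8 gives a curve $\beta$ crossing $\alpha$ with $N(\beta)\le20e^{K_\alpha}$. By (D), for every $t$,
$$\frac{\ell_t(\beta)}{\ell_t(\alpha)}\le\frac{2e^{|t|}N(\beta)}{e^{|t|}}\le40e^{K_\alpha}.$$
Lemma 7 gives $m_t\le(K_\alpha+1)/2$. Lemma 5 now yields
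$$M_t\le\tfrac92(K_\alpha+1)+9\Theta\,(K_\alpha+\log83).$$
This proves the theorem. ∎

*Proof of Corollary 2.* Let $Y$ be a component of $S$ cut along $\alpha$, and let $\mu=\mu^\pm$. The restriction of $\mu$ to $Y$ consists of finitely many families of parallel arcs $\eta$, with weights $w_\eta$, together with the components $\mu'$ of $\mu$ contained in $Y$. Thus
$$i(\omega,\mu)=\sum_\eta w_\eta\,i(\omega,\eta)+i(\omega,\mu').$$
By (1), $\sum w_\eta$ is $1/2$ or $1$, according as $Y$ has one or two boundary curves. So $i(\omega,\mu)\ge\frac12\min_\eta i(\omega,\eta)$, which gives $K_\alpha^{\min}\le K_\alpha+\log2$.

Under the additional hypothesis, $\mu'$ is empty. Then $i(\omega,\mu)\le\max_\eta i(\omega,\eta)$, so $K_\alpha\le K_\alpha^{\max}$. Now apply Theorem 1. ∎

## 6. Proof of Proposition 3

We use the classical slit construction. For $0<s\le1/2$, slit two copies of the torus $\mathbb R^2/\mathbb Z^2$ along the segment from $(0,0)$ to $(s,s)$, and glue them crosswise. The result is a genus two surface $Z_s$ of area $2$, with differential $dz^2$.

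The two copies of the slit form a separating curve $\alpha$. It is a flat geodesic, and it is balanced at time $0$. In this section we do not rescale to achieve (1).

Since $\int_\alpha dz=0$, the curve $\alpha$ is not the core of a flat cylinder. So $T\le4$ by Lemma 7. For $s<1/2$, each torus contains a round annulus about the slit with radii $s$ and $1/2$. By (A),
$$l_0(\alpha)\le\frac{2\pi^2}{\log(1/(2s))}\longrightarrow0\qquad(s\to0). \tag{4}$$

**Part 1.** For $s=1/2$ we have $\ell_t(\alpha)^2=e^{2t}+e^{-2t}\ge2$. The flat metric then shows that $\operatorname{Ext}_{X_t}(\alpha)\ge1$ for all $t$. By (A), $l_{\mathcal G}(\alpha)\ge1$.

Let $f$ be an orientation-preserving homeomorphism of $\mathbb R/\mathbb Z$ with $f(0)=0$ and $f(s)=1/2$. Applying $f\times f$ to both tori gives a homeomorphism $Z_s\to Z_{1/2}$. It preserves $\alpha$, the horizontal foliation and the vertical foliation, and it changes only the transverse measures. So the same unmeasured data occur with $l_{\mathcal G}(\alpha)\ge1$ and, by (4), with $l_{\mathcal G}(\alpha)$ arbitrarily small.

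**Part 2.** On $Z_s$, use the geodesic whose foliations have directions $\theta$ and $\theta+\pi/2$, with $\theta>0$ small. For all but countably many $\theta$, neither direction contains a saddle connection. Both foliations are then minimal and filling. We still have $T\le4$, and $l_{\mathcal G}(\alpha)$ is still at most the bound in (4), because the geodesic passes through $Z_s$.

Collapsing the slit identifies the essential arcs in either one-holed torus with primitive vectors in $\mathbb Z^2$, up to sign. Distinct classes $u,u'$ have intersection number $|\det(u,u')|-1$.

Given $s$, take $\theta$ small enough that some leaf in direction $\theta$ leaves the slit and returns after one turn around the torus, and likewise in direction $\theta+\pi/2$. These arcs have classes $(1,0)$ and $(0,1)$, whose intersection number is $0$. Hence $K_\alpha^{\min}\le4$, while $l_{\mathcal G}(\alpha)\to0$ as $s\to0$.

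Next fix $s=1/2$ and let $\theta\to0$. The product of the horizontal and vertical lengths of $\alpha$ is $\cos2\theta$. So $\ell_t(\alpha)^2\ge2\cos2\theta$ for all $t$, and $l_{\mathcal G}(\alpha)$ stays bounded below.

A leaf in direction $\theta$ that enters the band $1/2<y<1$ winds around the torus many times before it returns to the slit. It gives an arc of class $(n,1)$ with $n\to\infty$. Similarly, the other foliation has an arc of class $(-1,n')$ with $n'\to\infty$. Now let $(x,y)$ be any primitive vector. If $|x|\le|y|$, then $|x-ny|\ge n-1$. Otherwise $|n'x+y|\ge n'-1$. So every arc meets one of these two arcs at least $\min\{n,n'\}-2$ times, and $K_\alpha^{\max}\to\infty$.

**Part 3.** Take a unit square torus with two slits of vector $(s,s)$, starting at $(0,0)$ and $(1/2,1/2)$, where $s$ is small. Take a square torus of side $4s$ with two such slits, starting at $(0,0)$ and $(2s,2s)$. Glue each slit of the first torus crosswise to one slit of the second.

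Let $\alpha$ be one of the two slit curves. It is nonseparating and balanced, and $T\le4$ as before. The small torus contains an essential horizontal arc of length $4s$ from $\alpha$ to itself. Since $i(\alpha,\mu^\pm)=2s$, this arc has $N\le2$ after normalization. So the connected surface $S\setminus\alpha$ has a common $2$-quasi-parallel. But round annuli in the large torus show that $l_0(\alpha)\to0$ as $s\to0$. ∎
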